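\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\fsn}{\mathfrak{S}_n}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Singular loci of Schubert varieties]{Singular Loci of Schubert
Varieties in $SL(n)/B$: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The irreducible components of the singular locus of a Schubert variety
$X_w\subseteq SL(n)/B$ were determined in 2001 by Billey and Warrington,
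by Cortez, by Kassel, Lascoux and Reutenauer, and by Manivel. We give a
short proof of their theorem, using only the tangent space formula of
Lakshmibai and Seshadri and the rank description of the Bruhat order. We
show that $X_w$ is singular at $e_x$ exactly when one of two kinds of
rectangle occurs, each defined by the set where the rank functions of $x$
and $w$ agree. From such a rectangle we read off a component of the
singular locus through $e_x$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $B$ be the group of upper triangular matrices in $SL(n,\mathbb C)$.
Each permutation $w\in\fsn$ gives a point $e_w$ of $SL(n)/B$, and the
Schubert variety $X_w$ is the closure of the orbit $Be_w$. The singular
locus of $X_w$ is closed and $B$-stable. Its irreducible components are
therefore the $X_x$ for which $x$ is maximal, in Bruhat order, among the
permutations such that $e_x$ is a singular point of $X_w$.

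Lakshmibai and Sandhya \cite{LSa} proved that $X_w$ is smooth exactly when
$w$ avoids $4231$ and $3412$, and they conjectured a description of the
components. Gasharov \cite{Gas} showed that their candidates are singular.
The components were then found independently in \cite{BW,Cor,KLR,Man}.
Cortez argues geometrically, by an induction that uses quasi-resolutions
and her earlier solution of the covexillary case \cite{Cov}. The other
three proofs study how the tangent space at $e_x$ changes when $x$ is
multiplied by a transposition. Billey and Warrington use this to exclude
one configuration after another from a maximal singular $x$, and then they
reconstruct $w$. Manivel computes the change in eighteen cases, and then
follows certain configurations of points along a chain from $x$ up to $w$.

The proof given here rests on two observations. The first is that one
should \emph{hold fixed} the set on which the rank functions of $x$ and $w$
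agree while moving from $x$ to $w$. The effect of a transposition is then
to exchange the union and intersection of two sets for the sets themselves.
This yields a criterion for singularity in which no intermediate
permutation appears. The second is that the same set locates the relevant
points of $w$, so a component can be constructed directly from the
criterion. We never analyze the shape of a maximal singular $x$, and we
need no formulas for the lengths or tangent dimensions of the candidates.

Several ingredients come from earlier work. Pictures of the difference of
two rank functions are central in \cite{BW} and \cite{Man}. The
inclusion--exclusion in Lemma~\ref{lem:rect} is used in \cite{BW}, and the
consequence we draw from it is recorded by Lapid \cite{Lap}, who studies
the set where the rank functions agree when $e_x$ is a smooth point.
Lemma~\ref{lem:exchange} takes the place of the comparisons in
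\cite{Gas,BW,Man}. Its exceptional case corresponds to the link
incompatibility of \cite{BW} and to the configurations of type B in
\cite{Man}. The plan of placing every singular point below a candidate is
also Manivel's, and staircases of extremal points are used in \cite{Cor}.
No result of these papers is assumed.

\section{Main results}\label{sec:main}

The \emph{points} of a permutation $v$ are the points $(i,v(i))$ of the
plane, drawn with the first coordinate increasing to the east and the
second to the north. For $a=(a_1,a_2)$ and $b=(b_1,b_2)$, write $a\le b$
if $a_1\le b_1$ and $a_2\le b_2$, and write $a<b$ if both inequalities are
strict. Put $[a,b]=\{y\in\bbR^2: a\le y\le b\}$; this is empty unless
$a\le b$. A sequence of points is \emph{decreasing} if it runs from
northwest to southeast.

\begin{dfn}\label{dfn:frame}
A \emph{frame} $F$ in $w$ is a pair of disjoint decreasing sequences
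\[
A_j=(\alpha_j,w(\alpha_j))\quad(1\le j\le m),\qquad
B_i=(\beta_i,w(\beta_i))\quad(1\le i\le k),
\]
with $k,m\ge2$, of one of the following two types:
\begin{itemize}
\item[(I)] $\alpha_1<\beta_1\le\beta_{k-1}<\alpha_2\le\alpha_m<\beta_k$
and $w(\alpha_m)>w(\beta_1)$;
\item[(II)] $\beta_{k-1}<\alpha_1<\beta_k<\alpha_2$ and
$w(\alpha_{m-1})>w(\beta_1)>w(\alpha_m)>w(\beta_2)$.
\end{itemize}
We set $x_F=w\circ\gamma$, where $\gamma$ is the cycle
\[
\alpha_1\mapsto\beta_1\mapsto\beta_2\mapsto\cdots\mapsto\beta_k\mapsto
\alpha_m\mapsto\alpha_{m-1}\mapsto\cdots\mapsto\alpha_1 .
\]
\end{dfn}

Visit the points of $F$ in the order given by $\gamma$, going from each to
the next first vertically and then horizontally. This traces a simple
polygon counterclockwise, and its vertices belong alternately to $w$ and to
$x_F$ (see Figure~\ref{fig:frames}). Let $K_F$ be the interior of the
polygon. Explicitly, let the \emph{box} of $F$ be the interior of the
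smallest axis-parallel rectangle containing $F$. Then $K_F$ is obtained
from the box by deleting
\begin{itemize}
\item the quadrants $\{y\le B_i\}$ and $\{y\ge A_j\}$ for all $i$ and $j$,
and
\item in type II, the closed quadrant northwest of
$P=(\alpha_1,w(\beta_1))$ and the closed quadrant southeast of
$Q=(\beta_k,w(\alpha_m))$.
\end{itemize}
The \emph{center} of a frame of type II is the open rectangle with opposite
corners $P$ and $Q$.

\begin{thm}[\cite{BW,Cor,KLR,Man}]\label{thm:main}
The irreducible components of the singular locus of $X_w$ are exactly the
varieties $X_{x_F}$, where $F$ is a frame in $w$ satisfying one of the
following conditions.
\begin{enumerate}
\item \textup{($4231$ case)} $F$ has type I, and $K_F$ contains no point of
$w$.
\item \textup{($3412$ case)} $F$ has type II, and $K_F$ contains no point
of $w$.
\item \textup{($45312$ case)} $F$ has type II with $k=m=2$, and the points
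of $w$ in $K_F$ lie in the center and form a decreasing sequence.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1]{BW}, with the shaded regions and the direction of
the cycle written out. We call the frames in the theorem
\emph{admissible}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.5,font=\scriptsize]
\begin{scope}
\filldraw[fill=black!12] (1,6)--(1,3)--(2,3)--(2,2)--(3,2)--(3,1)--(6,1)
 --(6,4)--(5,4)--(5,5)--(4,5)--(4,6)--cycle;
\foreach \i/\j in {1/6,2/3,3/2,4/5,5/4,6/1}
 \filldraw[fill=white] (\i,\j) circle (.16);
\foreach \i/\j in {1/3,2/2,3/1,4/6,5/5,6/4} \fill (\i,\j) circle (.13);
\node[above] at (1,6) {$A_1$};
\node[below left] at (4,5) {$A_2$};
\node[below] at (5,4) {$A_3$};
\node[above] at (2,3) {$B_1$};
\node[above right] at (3,2) {$B_2$};
\node[below] at (6,1) {$B_3$};
\end{scope}
\begin{scope}[xshift=7.7cm]
\filldraw[fill=black!12] (3,6)--(3,4)--(1,4)--(1,2)--(2,2)--(2,1)--(4,1)
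 --(4,3)--(6,3)--(6,5)--(5,5)--(5,6)--cycle;
\foreach \i/\j in {1/4,2/2,3/6,4/1,5/5,6/3}
 \filldraw[fill=white] (\i,\j) circle (.16);
\foreach \i/\j in {1/2,2/1,3/4,4/3,5/6,6/5} \fill (\i,\j) circle (.13);
\node[above] at (3,6) {$A_1$};
\node[below left] at (5,5) {$A_2$};
\node[below] at (6,3) {$A_3$};
\node[above] at (1,4) {$B_1$};
\node[above right] at (2,2) {$B_2$};
\node[below] at (4,1) {$B_3$};
\node[above left] at (3,4) {$P$};
\node[below right] at (4,3) {$Q$};
\end{scope}
\begin{scope}[xshift=15.6cm]
\filldraw[fill=black!12] (2,6)--(2,5)--(1,5)--(1,1)--(5,1)--(5,2)--(6,2)
 --(6,6)--cycle;
\draw[dotted] (2,5) rectangle (5,2);
\foreach \i/\j in {1/5,2/6,5/1,6/2}
 \filldraw[fill=white] (\i,\j) circle (.16);
\foreach \i/\j in {3/4,4/3} \filldraw[fill=white] (\i,\j) circle (.24);
\foreach \i/\j in {1/1,2/5,3/4,4/3,5/2,6/6} \fill (\i,\j) circle (.13);
\node[above] at (2,6) {$A_1$};
\node[right] at (6,2) {$A_2$};
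\node[left] at (1,5) {$B_1$};
\node[below] at (5,1) {$B_2$};
\node[above right] at (2,5) {$P$};
\node[below left] at (5,2) {$Q$};
\end{scope}
\end{tikzpicture}
\caption{The three cases of Theorem~\ref{thm:main}. Points of $w$ are
marked $\circ$, points of $x_F$ are marked $\bullet$, and $K_F$ is
shaded.}\label{fig:frames}
\end{figure}

We prove Theorem~\ref{thm:main} together with a criterion for singularity
at an arbitrary point. A \emph{cell} is an element of $(\bbZ+\half)^2$,
that is, the midpoint of a unit square of the grid. For a cell $z$, let
$r_v(z)$ be the number of points $a$ of $v$ with $a<z$.

\begin{dfn}\label{dfn:zero}
Fix $x\le w$ and put $d=r_x-r_w$. A \emph{zero} is a cell at which $d$
vanishes. A subset of the plane is \emph{free} if it contains no zero.
\begin{enumerate}
\item A \emph{free pair} is a pair $a<b$ of points of $w$ such that $[a,b]$
is free.
\item A \emph{window} is a closed axis-parallel rectangle whose corners are
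four distinct cells, and whose zeros are exactly its northwest and
southeast corners.
\end{enumerate}
\end{dfn}

\begin{thm}\label{thm:crit}
For $x\le w$, the following are equivalent.
\begin{enumerate}
\item $X_w$ is singular at $e_x$.
\item There is a free pair or a window.
\item $x\le x_F$ for some admissible frame $F$ in $w$.
\end{enumerate}
\end{thm}

Section~\ref{sec:prelim} states the two facts we quote, and
Section~\ref{sec:zeros} collects the properties of $d$ that we need. The
implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$ are proved in
Sections~\ref{sec:crit}, \ref{sec:frames} and~\ref{sec:max}, respectively.
In Section~\ref{sec:max} we also check that the $x_F$ are pairwise
incomparable, which gives Theorem~\ref{thm:main}. Section~\ref{sec:ex}
contains an application and an example.

\section{Preliminaries}\label{sec:prelim}

Write $\chi_R$ for the indicator function of a region $R$, viewed as a
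function on cells. Let $b<c$ be points of $v$, and let $t$ be the
transposition of their positions. Then $vt$ is obtained from $v$ by
replacing $b$ and $c$ with the other two corners of $[b,c]$. We call this
step an \emph{exchange}. Directly from the definition of $r_v$,
\begin{equation}\label{eq:exchange}
r_{vt}=r_v-\chi_{[b,c]}.
\end{equation}

\begin{fact}[{see \cite[Section 2.1]{BB}}]\label{fact:bruhat}
The following are equivalent: $u\le v$ in Bruhat order; $v$ is obtained
from $u$ by a sequence of exchanges; $r_u\ge r_v$ at every cell.
\end{fact}

\begin{fact}[Lakshmibai--Seshadri \cite{LSe}]\label{fact:tangent}
For $x\le w$, the dimension of the tangent space to $X_w$ at $e_x$ is the
number of transpositions $t$ with $xt\le w$.
\end{fact}

Recall also that $SL(n)/B$ has dimension $\binom n2$ and that $\dim X_w$ is
the number of inversions of $w$. Thus $\codim X_w$ is the number of pairs
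$a<b$ of points of $w$.

\section{Zeros of the difference function}\label{sec:zeros}

Fix $x\le w$. The function $d$ is nonnegative, and it vanishes outside the
square with corners $(1,1)$ and $(n,n)$.

We use two symmetries of this square: the reflection in the main diagonal
and the half-turn. Applied to both permutations, each carries $d$ to the
difference function of the new pair. For the half-turn this holds because
the number of points of $v$ northeast of a cell, minus the number southwest
of it, does not depend on $v$. Both symmetries preserve free pairs and
windows.

Crossing the vertical line at position $i$, at a height $h\in\bbZ+\half$,
we have
\begin{equation}\label{eq:jump}
d(i+\half,h)-d(i-\half,h)=
\begin{cases}
1&\text{if }x(i)<h<w(i),\\
-1&\text{if }w(i)<h<x(i),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
This formula holds for any two permutations $x$ and $w$.

\begin{lem}\label{lem:step}
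Suppose a nonzero cell $y$ is horizontally or vertically adjacent to a
zero. Then the grid line between them carries a point of $w$, and this
point is northwest or southeast of $y$.
\end{lem}

\begin{proof}
For a vertical line this follows from \eqref{eq:jump}. For a horizontal
line, reflect in the diagonal.
\end{proof}

\begin{lem}\label{lem:rect}
Let $y\le z$ be cells, and let $y',z'$ be the other two corners of $[y,z]$.
Then
\begin{multline}\label{eq:rect}
d(y)+d(z)-d(y')-d(z')\\
=\#\{\text{points of $x$ in }[y,z]\}-\#\{\text{points of $w$ in }[y,z]\}.
\end{multline}
In particular, if $y$ and $z$ are zeros and $[y,z]$ contains no point of
$w$, then $y'$ and $z'$ are zeros and $[y,z]$ contains no point of $x$.
\end{lem}

\begin{proof}
The identity is inclusion--exclusion, and it remains true when the
rectangle is degenerate. Under the extra hypotheses its left side is at
most $0$ and its right side is at least $0$, so both vanish.
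\end{proof}

\begin{lem}\label{lem:region}
For every frame $F$ we have $r_{x_F}=r_w+\chi_{K_F}$. Hence $x_F<w$, and
$x\le x_F$ if and only if $K_F$ is free.
\end{lem}

\begin{proof}
The vertical edges of the polygon run from $(i,w(i))$ to $(i,x_F(i))$.
Moving east, we enter $K_F$ across the downward edges and leave it across
the upward ones. So by \eqref{eq:jump}, the functions $r_{x_F}-r_w$ and
$\chi_{K_F}$ have the same jumps. Both vanish far to the west, so they are
equal. The rest follows from Fact~\ref{fact:bruhat}.
\end{proof}

\section{A criterion for smoothness}\label{sec:crit}

For any $v\in\fsn$, define
\[
N(v)=\#\{\text{pairs $a<b$ of points of $v$ such that $[a,b]$ contains a
zero}\}.
\]
The zeros here are always those of the fixed pair $x\le w$; they do not
move with $v$. By \eqref{eq:exchange} and Fact~\ref{fact:bruhat}, $N(x)$
counts the transpositions $t$ with $xt\not\le w$. So by
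Fact~\ref{fact:tangent},
\begin{equation}\label{eq:sing}
X_w\text{ is singular at }e_x\iff N(x)<\codim X_w.
\end{equation}

\begin{lem}[Exchange Lemma]\label{lem:exchange}
Let $b<c$ be points of $v$ with $[b,c]$ free. Let $v'$ be obtained by
replacing them with the northwest corner $b'$ and the southeast corner $c'$
of $[b,c]$.
\begin{enumerate}
\item We have $N(v)\le N(v')$, with equality if there is no window.
\item If $v$ has a point $a<b$ such that $[a,b]$ is free but neither
$[a,b']$ nor $[a,c']$ is free, then $N(v)<N(v')$.
\end{enumerate}
\end{lem}

\begin{proof}
Neither the pair $b,c$ nor the pair $b',c'$ is counted by $N$. Fix any
other point $a$ of $v$, and let $Z(p)$ be the set of zeros in $[a,p]$.
Since $[b,c]$ is free,
\[
Z(b)=Z(b')\cap Z(c'),\qquad Z(c)=Z(b')\cup Z(c').
\]
Hence the pairs $(a,b),(a,c)$ contribute as much to $N(v)$ as the pairs
$(a,b'),(a,c')$ do to $N(v')$, unless $Z(b')$ and $Z(c')$ are nonempty and
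disjoint. In that exceptional case the contributions are $1$ and $2$.

In the exceptional case, $Z(b')$ lies northwest of $b$ and $Z(c')$ lies
southeast of $b$. Choose $z\in Z(b')$ and $z'\in Z(c')$ as close together
as possible. The rectangle they span lies in $[a,c]$, so a third zero in it
would belong to $Z(b')$ or $Z(c')$ and would give a closer pair. This
rectangle is therefore a window.

The pairs in which $a$ is the larger point are treated by the half-turn.
Summing over $a$ proves both statements.
\end{proof}

If an exchange along $[b,c]$ takes $v$ to $v'$, where $x\le v<v'\le w$,
then $\chi_{[b,c]}=r_v-r_{v'}\le d$, so $[b,c]$ is free. The Exchange Lemma
thus applies to every step of a chain from $x$ to $w$, and
\begin{equation}\label{eq:chain}
N(x)\le N(v)\le N(w)\le\codim X_w\qquad\text{for }x\le v\le w.
\end{equation}
The last inequality is strict exactly when there is a free pair. If there
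is no window, then $N(x)=N(w)$. With \eqref{eq:sing}, this proves the
following.

\begin{prop}\label{prop:crit}
If there is a free pair, then $X_w$ is singular at $e_x$. If there is
neither a free pair nor a window, then $X_w$ is smooth at $e_x$.\qed
\end{prop}

\section{Constructing frames}\label{sec:frames}

We keep $x\le w$ fixed. By Lemma~\ref{lem:region}, our task is to find an
admissible frame $F$ with $K_F$ free.

\subsection{From a free pair}

\begin{prop}\label{prop:pair}
If there is a free pair, then there is an admissible frame $F$ of type I
with $K_F$ free.
\end{prop}

\begin{proof}
Choose a free pair $a<b$ with $b_1-a_1$ minimal. Extend $[a,b]$ upward and
downward as far as possible to a free rectangle
$S=[a_1,b_1]\times[s,t]$, with $s,t\in\bbZ$. The only points of $w$ in $S$
are $a$ and $b$, since a third point $c$ would satisfy $a<c$ or $c<b$ and
would give a narrower free pair.

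By the choice of $t$, there is a zero $z$ just above the top edge of $S$.
By Lemma~\ref{lem:step}, the point $a^*$ of $w$ at height $t$ lies to the
left of $z$. It is neither $a$ nor $b$, so it lies to the left of $S$.
Symmetrically, the point $b^*$ of $w$ at height $s$ lies to the right of
$S$.

Consider the points of $w$ in the band $H=\bbR\times[s,t]$. Let $\cL$ be
the set of maximal elements among those in positions at most $a_1$, and let
$\cR$ be the set of minimal elements among those in positions at least
$b_1$. Both sets are decreasing sequences, and we have $a^*,a\in\cL$ and
$b,b^*\in\cR$. We claim:
\begin{equation}\label{eq:claim}
\begin{gathered}
\text{if $y\in H$ is a point of $w$ or a zero, then}\\
\text{$y\le c$ for some $c\in\cL$, or $y\ge c$ for some $c\in\cR$.}
\end{gathered}
\end{equation}
This is clear for points of $w$. A zero $y\in H$ lies outside $S$, and by
symmetry we may assume that it lies to the left. Then $y<z$, and the
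southeast corner of $[y,z]$ is in $S$, so it is not a zero. By
Lemma~\ref{lem:rect}, $[y,z]$ contains a point of $w$. That point is in $H$
and to the left of $b$, so it is at most some $c\in\cL$. This proves
\eqref{eq:claim}.

List $\cL\cup\cR$ from top to bottom, and cut the list into maximal runs
taken alternately from $\cL$ and from $\cR$. The list begins with $a^*$ and
contains $a^*,b,a,b^*$ in this order, so there are at least four runs. Let
$A_1$ be the last point of the first run, $A_2,\dots,A_m$ the second run,
$B_1,\dots,B_{k-1}$ the third run, and $B_k$ the first point of the fourth.
Since $\cL$ and $\cR$ are decreasing and $\cL$ lies to the left of $\cR$,
these points form a frame $F$ of type I. Moreover $K_F\subseteq H$.

Let $y\in K_F$, and suppose that $y\le c\in\cL$. Then $c$ is to the right
of $A_1$, hence lower than $A_1$, and it is higher than $B_k$. So $c$ is
one of $B_1,\dots,B_{k-1}$, contrary to the description of $K_F$.
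Symmetrically, $y\ge c\in\cR$ is impossible. By \eqref{eq:claim}, $K_F$
contains neither a point of $w$ nor a zero.
\end{proof}

\subsection{From a window}

\begin{prop}\label{prop:window}
If there is a window but no free pair, then there is an admissible frame
$F$ of type II with $K_F$ free.
\end{prop}

\begin{proof}
Let $z=(p-\half,t+\half)$ and $z'=(q+\half,s-\half)$ be the zeros of the
window, so that $p\le q$ and $s\le t$ are integers. The strips
$[p,q]\times\bbR$ and $\bbR\times[s,t]$ divide the plane into their
intersection $C$, four \emph{arms}, and four open \emph{corner regions}.

The cell to the right of $z$ is not a zero. By Lemma~\ref{lem:step}, the
point of $w$ in position $p$ lies in the north arm. By symmetry, every arm
contains a point of $w$. In each arm take the one nearest to $C$, and call
these points $c_N,c_E,c_S,c_W$. Let $V$ be the closed part of the vertical
strip from the height of $c_S$ to that of $c_N$. Let $H$ be the closed part
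of the horizontal strip from the position of $c_W$ to that of $c_E$.

\smallskip
\emph{Step 1. $V$ and $H$ are free.}
The rectangle $C$ is free, since it lies in the interior of the window. By
symmetry it suffices to exclude a zero $y\in V$ in the north arm. For such
a zero we have $z\le y$. The lattice points of $[z,y]$ lie in the north arm
below $c_N$, so none of them is a point of $w$. By Lemma~\ref{lem:rect},
the southeast corner of $[z,y]$ is a zero. But this corner lies on the top
edge of the window and differs from $z$, a contradiction.

Since there is no free pair, it follows that the points of $w$ in $V$ form
a decreasing sequence from $c_N$ to $c_S$. Likewise, those in $H$ form a
decreasing sequence from $c_W$ to $c_E$.

\smallskip
\emph{Step 2. The frame.}
Let $\Omega$ be the interior of the smallest axis-parallel rectangle
containing $V\cup H$. Among the points of $w$ in $\Omega$, let
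$A_2,\dots,A_{m-1}$ be the minimal ones of the northeast corner region, and
let $B_2,\dots,B_{k-1}$ be the maximal ones of the southwest corner region.
Both lists run from left to right, and either may be empty. Put
\[
A_1=c_N,\qquad A_m=c_E,\qquad B_1=c_W,\qquad B_k=c_S.
\]
The two sequences are decreasing, and by Step 1,
\begin{gather*}
\beta_{k-1}<p\le\alpha_1<\beta_k\le q<\alpha_2,\\
w(\alpha_{m-1})>t\ge w(\beta_1)>w(\alpha_m)\ge s>w(\beta_2).
\end{gather*}
So we have a frame $F$ of type II with box $\Omega$. Since $P,Q\in C$, the
region $K_F$ misses the northwest and southeast corner regions. By
construction, it contains no point of $w$ in an arm or in the other two
corner regions. Thus every point of $w$ in $K_F$ lies in $C=V\cap H$. By
Step 1, these points are decreasing and lie in the center of $F$.

\smallskip
\emph{Step 3. $K_F$ is free.}
Suppose that $y\in K_F$ is a zero. By Step 1 and symmetry, we may assume
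that $y$ is in the northeast corner region. Let $u$ be the northeast corner
of the window, so that $z,z'\le u\le y$. A point of $w$ in $[z,y]$ or
$[z',y]$ would lie in $\Omega$, and either in an arm or in the northeast
corner region. The first is impossible, and the second would give
$y\ge A_j$ for some $j$. So Lemma~\ref{lem:rect} applies to both
rectangles. It shows that $(y_1,u_2)$ and $(u_1,y_2)$ are zeros, and that
$[u,y]$ contains no point of $x$ or $w$. Now \eqref{eq:rect}, applied to
$[u,y]$, gives $d(u)=0$. This contradicts the definition of a window.

\smallskip
\emph{Step 4. $F$ is admissible.}
If $K_F$ contains no point of $w$, we are in the $3412$ case. Otherwise let
$c$ be such a point; by Step 2 it lies in the center. If $m>2$, then
$c<A_2$. No cell of $[c,A_2]$ lies in a deleted quadrant, so by Step 3 this
is a free pair, contrary to the hypothesis. Hence $m=2$, and symmetrically
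$k=2$. By Step 2, we are in the $45312$ case.
\end{proof}

\section{Singularity and maximality of the candidates}\label{sec:max}

We first record which points of a frame are comparable. The following
statements are immediate from Definition~\ref{dfn:frame}. Every comparable
pair has the form $B_i<A_j$, and:
\begin{itemize}
\item In type I, $B_i<A_j$ exactly when $i<k$ and $j>1$. All cells of
$[B_i,A_j]$ then lie in $K_F$.
\item In type II, $B_i<A_j$ exactly when $(i,j)$ is neither $(1,m)$ nor
$(k,1)$. Some cell of $[B_i,A_j]$ then lies outside $K_F$. Indeed, this
rectangle contains $z_P=P+(-\half,\half)$ if $i<k$ and $j<m$, and it
contains $z_Q=Q+(\half,-\half)$ if $i>1$ and $j>1$.
\end{itemize}

\begin{prop}\label{prop:singular}
For every frame $F$, the variety $X_w$ is singular at $e_{x_F}$.
\end{prop}

\begin{proof}
Take $x=x_F$. By Lemma~\ref{lem:region}, the zeros are the cells outside
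$K_F$. In type I, $B_1<A_2$ is a free pair, and
Proposition~\ref{prop:crit} applies.

In type II, consider the points
\[
a=(\beta_1,w(\beta_2))\;<\;b=P\;<\;c=(\alpha_2,w(\alpha_1))
\]
of $x$. The zeros in $[a,c]$ are its cells northwest of $P$ or southeast of
$Q$. So $[a,b]$ and $[b,c]$ are free, while $z_P\in[a,b']$ and
$z_Q\in[a,c']$ in the notation of the Exchange Lemma. The exchange along
$[b,c]$ therefore gives a permutation $v\le w$ with $N(x)<N(v)$. Now apply
\eqref{eq:chain} and \eqref{eq:sing}.
\end{proof}

\begin{prop}\label{prop:antichain}
If $F$ and $F'$ are admissible and $x_F\le x_{F'}$, then $x_F=x_{F'}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:region} we have $K_{F'}\subseteq K_F$, and we must prove
the reverse inclusion. We mark the data of $F'$ with primes.

The points of $F'$ lie in the closure of $K_F$. The points of $w$ in this
closure are those of $F$ and, in the $45312$ case, those in the center. A
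point in the center is comparable with none of the others. So whenever
$B'_i<A'_j$, the point $B'_i$ is one of the $B$'s and $A'_j$ is one of the
$A$'s.

Suppose that $F$ has type I. If $F'$ had type II, the relations
$B'_1<A'_1$ and $B'_{k'}<A'_{m'}$, read in $F$, would force
$B'_1<A'_{m'}$, which is false. So $F'$ has type I. The points $A'_1$ and
$B'_{k'}$ are comparable with neither member of the pair $B'_1<A'_2$, and
the only such points of $F$ are $A_1$ and $B_k$. Hence $A'_1=A_1$ and
$B'_{k'}=B_k$.

Suppose that $F$ has type II. If $F'$ had type I, all cells of
$[B'_1,A'_2]$ would lie in $K_F$, which we have seen is impossible. So $F'$
has type II. Since $B'_1<A'_1$ and $B'_{k'}<A'_{m'}$, each of the two
incomparable pairs $(B'_1,A'_{m'})$ and $(B'_{k'},A'_1)$ consists of a $B$
and an $A$. They must be $(B_1,A_m)$ and $(B_k,A_1)$, in this order because
$B'_1$ is to the left of $B'_{k'}$.

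In both cases the two frames have the same type and the same box, and in
type II they have the same $P$ and $Q$. Each remaining point of $F'$
belongs to a comparable pair of $F'$, so every $B'_i$ is a $B$ and every
$A'_j$ is an $A$. Thus each quadrant deleted in forming $K_{F'}$ is also
deleted in forming $K_F$, and $K_F\subseteq K_{F'}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:crit}]
In Theorem~\ref{thm:crit}, Proposition~\ref{prop:crit} gives
$(1)\Rightarrow(2)$. Propositions~\ref{prop:pair} and~\ref{prop:window},
with Lemma~\ref{lem:region}, give $(2)\Rightarrow(3)$.
Proposition~\ref{prop:singular} gives $(3)\Rightarrow(1)$, because the
singular locus is closed and $B$-stable.

The singular locus of $X_w$ is therefore the union of the irreducible
varieties $X_{x_F}$ over all admissible $F$. By
Proposition~\ref{prop:antichain}, none of these properly contains another,
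so they are its irreducible components.
\end{proof}

\section{An application and an example}\label{sec:ex}

We have not used the smoothness theorem of Lakshmibai and Sandhya. It is
the case of Theorem~\ref{thm:crit} in which $x$ is the identity.

\begin{cor}[\cite{LSa}]
$X_w$ is singular if and only if $w$ contains $4231$ or $3412$.
\end{cor}

\begin{proof}
A frame of type I contains the $4231$ pattern $A_1,B_1,A_2,B_k$, and a
frame of type II contains the $3412$ pattern $B_1,A_1,B_k,A_m$.

Conversely, let $x$ be the identity. Then $d(z)$ is the smaller of the
numbers of points of $w$ northwest and southeast of $z$. So the middle two
points of a $4231$ pattern form a free pair. If $a<b$ and $a'<b'$ are the
two halves of a $3412$ pattern, then every zero in the bounding rectangle
of the pattern lies in $[a,b]$ or $[a',b']$. Either one of these is free,
or a closest pair of zeros, one from each, spans a window.
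\end{proof}

\begin{exmp}
The permutation $w=68475312$ has four admissible frames. We name their
points by their values.
\[
\begin{array}{c|c|c|c}
\text{case}&A_1,\dots,A_m&B_1,\dots,B_k&x_F\\ \hline
4231&6,5&4,3&48376512\\
4231&8,7,5&4,3&64387512\\
3412&8,7,5&6,4&46587312\\
45312&5,2&4,1&68174325
\end{array}
\]
These are the four components listed for this permutation in \cite{BW}.
\end{exmp}

\end{document}
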